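\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cvn}{\mathrm{cv}_N}
\newcommand{\cvnbar}{\overline{\mathrm{cv}}_N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bR}{\mathbf R}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bL}{\mathbf L}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fz}{\mathfrak z}

\newtheorem{theor}{Theorem}
\renewcommand{\thetheor}{\Alph{theor}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
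\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{conv}[thm]{Convention}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}

\title[Automorphic orbits and symmetric spaces]{Spectral rigidity of automorphic orbits for actions on symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $N\ge 3$, a point of Outer space is determined by the translation lengths of the elements of any one nontrivial $\Aut(F_N)$-orbit in $F_N$. We prove the same for Zariski dense actions of $F_N$ on symmetric spaces of noncompact type in which some primitive element is loxodromic. The result holds for $N\ge 4$, and for $N\ge 3$ in rank one, whatever the dimension of the space. It covers all discrete faithful Zariski dense actions in rank one and all Zariski dense Borel Anosov representations. The main step shows that such an action remains Zariski dense on a free factor of rank three (rank two, for spaces of rank one). In the other direction, we show that for $N\ge 3$ no finite union of automorphic orbits is spectrally rigid for the closure of Outer space.
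\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An isometric action $\rho$ of a group $\Gamma$ on a metric space $X$ has a \emph{marked length spectrum}
\[
\|g\|_\rho=\inf_{x\in X}d(x,\rho(g)x),\qquad g\in\Gamma .
\]
There are two classical settings in which this function determines the action. One is that of minimal irreducible actions on $\R$-trees~\cite{CM}. The other is that of Zariski dense actions on symmetric spaces of noncompact type, where the result is due to Dal'Bo and Kim~\cite{DK}. In either setting one may ask how much of the length spectrum is needed. A subset of $\Gamma$ whose lengths already determine the action is called \emph{spectrally rigid}.

Carette, Francaviglia, Kapovich and Martino~\cite{CFKM} found a natural supply of such subsets in the free group $F_N$. They proved that for $N\ge 3$ and $g\ne 1$ the \emph{automorphic orbit}
\[
\Aut(F_N)g=\{\varphi(g):\varphi\in\Aut(F_N)\}
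\]
is spectrally rigid for the Culler--Vogtmann Outer space $\cvn$. The basic example is the set of \emph{primitive} elements, that is, members of free bases. They proposed looking for small spectrally rigid sets in other geometries, and they asked whether automorphic orbits remain rigid for the closure $\cvnbar$. We address both points.

Our main result is an orbit version of the Dal'Bo--Kim theorem. An isometry of a symmetric space is \emph{loxodromic} if it translates a regular geodesic. In rank one this just means that its translation length is positive.

\begin{theor}\label{thm:A}
Let $X,X'$ be symmetric spaces of noncompact type, let $G,G'$ be the identity components of their isometry groups, and assume that $\dim G'\le\dim G$. Let $N\ge 4$, or let $N\ge 3$ if $X$ has rank one. Let $\rho:F_N\to G$ have Zariski dense image and send at least one primitive element to a loxodromic element. Let $\rho':F_N\to G'$ be any homomorphism.

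Suppose that for some nontrivial $g\in F_N$ we have
\[
\|w\|_\rho=\|w\|_{\rho'}\quad\text{ for all } w\in\Aut(F_N)g .
\]
Then there is an $F_N$-equivariant isometry $X\to X'$.
\end{theor}

If $\rho'$ satisfies the same hypotheses as $\rho$, the condition on dimensions can be dropped, by symmetry. Neither action has to be discrete. Theorem~\ref{thm:A} applies to every Zariski dense Borel Anosov representation, since all nontrivial elements are then loxodromic. For $N\ge3$ it applies to every discrete faithful Zariski dense action on a rank one space of any dimension (Corollary~\ref{cor:rankone}). The statement fails for $N=2$ (Remark~\ref{rem:two}).

The closest earlier result that we know is the theorem of Bridgeman, Canary and Labourie~\cite{BCL} that a Hitchin representation of a closed surface group of genus at least three is determined by the spectral radii of simple closed curves. As they do, we extract information from high powers of Dehn twists. A Dehn twist of $F_N$ only gives access to the restriction of $\rho$ to a proper free factor. The difficulty is that when $X$ is large compared with $N$, each proper free factor might preserve its own small totally geodesic subspace of $X$. Our second theorem rules this out. Adapting the terminology of~\cite{Lub,GM} to the Zariski topology, we call $\rho$ \emph{redundant} if some proper free factor has Zariski dense image.

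\begin{theor}\label{thm:B}
Let $N$ and $\rho$ be as in Theorem~\ref{thm:A}. Then $\rho$ is redundant. More precisely, some free factor of rank three has Zariski dense image, and if $X$ has rank one then so does some free factor of rank two.

Moreover, the $\Aut(F_N)$-orbit of $\rho$ is Zariski dense in $\Hom(F_N,G)$, and for every $g\neq1$ the set $\rho(\Aut(F_N)g)$ is Zariski dense in $G$.
\end{theor}

When $N$ is sufficiently large in terms of $G$, redundancy was proved by Cantat, Dupont and Martin-Baillon~\cite{CDM}, with no hypothesis on primitive elements. See also Cohen and Vigdorovich~\cite{CoV}, and see~\cite{Cpt} for compact targets. The point of Theorem~\ref{thm:B} is that the bound on $N$ does not depend on $G$.

The proof of Theorem~\ref{thm:B} has two steps. A loxodromic element lies in only finitely many real parabolic subgroups. In Section~\ref{sect:parabolic} we deduce from this that some free factor $B$ of rank two has no finite orbit at infinity. In Section~\ref{sect:red} we write $F_N=A*\langle z\rangle$ with $B\le A$, and we replace $\rho(z)$ by $\rho(z)h$, where $h$ varies in the Zariski closure of $\rho(A)$. For generic $h$ the Zariski closures of the groups $\langle\rho(B),\rho(z)h\rangle$ are conjugate to each other. We differentiate this conjugacy and apply the Killing form. The outcome is that such a closure contains every noncompact simple factor of the closure of $\rho(A)$. Thus a single generator, added to $B$, does the work of all the generators of $A$. Theorem~\ref{thm:A} is then derived in Section~\ref{sect:rigid} using Benoist's theorem on limit cones.

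For trees the behavior is different. Following~\cite{CFKM}, a set is \emph{strongly spectrally rigid} if its lengths determine every point of $\cvnbar$. Problem~6.1 of~\cite{CFKM} asks whether automorphic orbits have this property when $N\ge 3$. Horbez~\cite{Hor} showed that the set of primitive elements does not, and neither does the union of all proper free factors. In Section~\ref{sect:trees} we settle the question for all remaining orbits.

\begin{theor}\label{thm:C}
Let $N\ge 3$ and let $S\subseteq F_N$ be a finite union of $\Aut(F_N)$-orbits. Then there are pairwise non-homothetic simplicial trees $T_s\in\cvnbar$, $0<s<1$, whose length functions all agree on $S$. In particular, no automorphic orbit is strongly spectrally rigid.
\end{theor}

Two limitations should be stated. Our results concern symmetric spaces and trees, and they leave open the marked length spectrum conjecture in variable negative curvature. Also, Theorem~\ref{thm:A} treats full automorphic orbits, whereas \cite{CFKM} allows orbits of suitable normal subgroups as well. Some remaining questions are listed in Section~\ref{sect:op}.

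\section{Preliminaries}

\subsection{Symmetric spaces and algebraic groups}

\begin{conv}
We write $G=\bG(\R)^\circ$, where $\bG$ is a connected adjoint semisimple $\R$-group without compact factors. The whole of $\bG(\R)$ acts on $X$ by isometries. Algebraic groups are identified with their complex points, and \emph{dense} always means Zariski dense. The Lie algebra of $G$ is $\fg$, and $\kappa$ is the Killing form of $\fg$ or of $\fg_\C$.

If $\sigma:F_N\to\bG$ is a homomorphism and $C\le F_N$, then $\bH_\sigma(C)$ is the Zariski closure of $\sigma(C)$. A basis of $F_N$ identifies $\Hom(F_N,\bG)$ with $\bG^N$, and $\Aut(F_N)$ acts on this variety by algebraic automorphisms.
\end{conv}

Recall that the stabilizers of points of $\partial X$ are exactly the groups of real points of the proper parabolic $\R$-subgroups of $\bG$. For $x\in X$ we denote by $\theta_x$ the Cartan involution at $x$. Reductive groups are allowed to be disconnected.

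\begin{prop}\label{prop:facts}
The following hold.
\begin{enumerate}
\item \cite{BT} An $\R$-subgroup of $\bG$ contained in no proper parabolic $\R$-subgroup is reductive.
\item \cite{Mos} If $\bH\le\bG$ is a reductive $\R$-subgroup, then $\bH(\R)$ has an orbit $Y$ in $X$ which is a connected complete totally geodesic submanifold, and such that $\theta_x$ preserves the Lie algebra of $\bH(\R)$ for every $x\in Y$.
\item The reductive subgroups of $\bG$ form countably many conjugacy classes.
\item Only finitely many closed connected subgroups $\bR\le\bG$ contain a given maximal torus. Each of them satisfies $N_\bG(\bR)^\circ=\bR$.
\item \cite{Bor} For every nontrivial word in $k$ letters, the word map $\bG^k\to\bG$ is dominant.
\end{enumerate}
\end{prop}

Part (4) follows from the root space decomposition. For (3), recall that there are finitely many conjugacy classes of connected semisimple subgroups~\cite{Ric}, and that a complex algebraic group has countably many conjugacy classes of tori and of finite subgroups. Apply these facts in turn to the derived group of $\bH^\circ$, to its connected center, and to $\bH/\bH^\circ\le N_\bG(\bH^\circ)/\bH^\circ$.

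The next lemma is also well known.

\begin{lem}\label{lem:open}
For every $k$, the $k$-tuples which generate a dense subgroup form a Zariski open subset of $\bG^k$.
\end{lem}

\begin{proof}
Let $\fg_j$ be the simple ideals of $\fg_\C$. By Jordan's theorem there is $e\ge1$ such that $e$-th powers commute in every finite subgroup of every $\mathrm{GL}(\fg_j)$. We claim that $\Gamma\le\bG$ is dense if and only if $\Ad(\Gamma)$ spans $\bigoplus_j\End(\fg_j)$ and, for each $j$, there are $v,w\in\Gamma$ such that $[v^e,w^e]$ acts nontrivially on $\fg_j$.

These conditions hold for $\bG$, because the $\fg_j$ are pairwise non-isomorphic irreducible modules and the $e$-th power map is dominant. Hence they hold for dense subgroups. Conversely, the first condition makes the Lie algebra of the closure of $\Gamma$ an ideal, and the second shows that this ideal contains every $\fg_j$. Both conditions are open in the generators.
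\end{proof}

\subsection{Loxodromic elements}

Let $\fa$ be a Cartan subspace of $\fg$, with closed Weyl chamber $\fa^+$ and opposition involution $\iota$. Let $\lambda:G\to\fa^+$ be the Jordan projection. Then $\lambda(h^{-1})=\iota\lambda(h)$, and the translation length of $h$ is $|\lambda(h)|$. Since the metric on each irreducible factor of $X$ is a multiple of the Killing metric, there are constants $c_j>0$ with
\begin{equation}\label{eq:length}
|\lambda(h)|^2=\sum_j c_j\sum_{\zeta}(\log|\zeta|)^2 ,
\end{equation}
where $\zeta$ runs over the eigenvalues of $\Ad h$ on the simple ideal $\fg_j$ of $\fg_\C$.

An element $a$ is loxodromic if and only if $\lambda(a)$ lies in the interior of $\fa^+$. Its axes then fill a maximal flat $F_a$, and its fixed points in $\partial X$ are the points of $\partial F_a$. Every nonempty closed convex $a$-invariant set meets $F_a$.

\begin{notation}
For a loxodromic element $a$ write
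\[
\fg=\fz\oplus\fn ,
\]
where $\fz$ corresponds to the eigenvalues of $\Ad a$ of modulus one and $\fn$ to the other eigenvalues. This decomposition is $\kappa$-orthogonal, and it is preserved by $\theta_x$ for each $x\in F_a$. The algebra $\fz$ is the direct sum of a compact algebra and an abelian algebra, and it contains a Cartan subalgebra of $\fg$.

For a reductive $\R$-subgroup $\bH$, let $\fs(\bH)$ be the sum of the noncompact simple ideals of the Lie algebra of $\bH(\R)$. It is normalized by $\bH(\R)$. If $\bH\le\bQ$ are both reductive, then $\fs(\bH)\subseteq\fs(\bQ)$.
\end{notation}

\begin{lem}\label{lem:s}
Let $\bH$ be a reductive $\R$-subgroup containing the loxodromic element $a$, and let $\fh$ be the Lie algebra of $\bH(\R)$.
\begin{enumerate}
\item The subalgebra generated by $\fh\cap\fn$ contains $\fs(\bH)$.
\item If $\bH^\circ$ lies in no proper parabolic $\R$-subgroup, then $\fs(\bH)$ projects nontrivially to every simple factor of $\fg$.
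\end{enumerate}
\end{lem}

\begin{proof}
Let $V$ be the logarithm of the hyperbolic part of $a$. Then $V\in\fh$, and $\operatorname{ad}V$ is diagonalizable over $\R$, with kernel $\fz$ and image $\fn$. Thus $\fh=(\fh\cap\fz)\oplus(\fh\cap\fn)$. The subalgebra generated by the second summand is normalized by both summands, so it is an ideal of $\fh$. It meets every noncompact simple ideal, since $\fz$ contains no such algebra. This proves (1).

Write $\fh=\fs(\bH)\oplus\mathfrak c$ as a sum of ideals, and accordingly $V=V_1+V_2$. The element $V_1$ is hyperbolic in $\fs(\bH)$, hence in $\fg$. It commutes with $V$, so $V_2$ is hyperbolic too. Since $\mathfrak c$ is the sum of a compact and an abelian algebra, $V_2$ is central in $\fh$. If $V_2\ne0$, then $\bH^\circ$ lies in the proper parabolic subgroup defined by $V_2$. So under the hypothesis of (2) we have $V\in\fs(\bH)$. Being regular, $V$ has a nonzero component in each simple factor of $\fg$.
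\end{proof}

We will use the following theorem of Benoist.

\begin{prop}\cite{Ben}\label{prop:benoist}
Let $\bL$ be a connected semisimple $\R$-group and let $\Gamma\le\bL(\R)$ be dense. Then the closure of the union of the rays through the Jordan projections of the loxodromic elements of $\Gamma$ has nonempty interior in the Cartan subspace of $\bL$.
\end{prop}

In particular, a homogeneous polynomial which vanishes at all these Jordan projections is zero.

\section{Free factors without fixed points at infinity}\label{sect:parabolic}

\begin{prop}\label{prop:irred}
Let $N\ge 3$, let $\rho:F_N\to G$ have dense image, and let $x\in F_N$ be a primitive element such that $a=\rho(x)$ is loxodromic. Then there is a free factor $\langle x,y\rangle$ of rank two such that $\bH_\rho(\langle x,y\rangle)^\circ$ lies in no proper parabolic $\R$-subgroup.
\end{prop}

\begin{proof}
For a subgroup $C\le F_N$ containing $x$, let $\bR(C)$ be the identity component of the intersection of all parabolic $\R$-subgroups containing $\bH_\rho(C)^\circ$. Here $\bG$ itself counts as a parabolic subgroup. The definition gives:
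\begin{enumerate}
\item[(a)] $\rho(C)$ normalizes $\bR(C)$;
\item[(b)] if $\bH_\rho(C)^\circ\le\bR(C')$, then $\bR(C)\le\bR(C')$.
\end{enumerate}
Each proper parabolic subgroup in the intersection contains a nontrivial power of $a$. It is therefore the stabilizer of a point of $\partial F_a$, and its Lie algebra contains $\fz$. So all the groups $\bR(C)$ contain a common maximal torus. By Proposition~\ref{prop:facts}(4) there are finitely many of them, and each is the identity component of its normalizer.

Choose a basis $x,y,z,\dots$ of $F_N$ for which $\dim\bR(\langle x,y\rangle)$ is as large as possible. Let $A$ be generated by all the basis elements other than $z$, and put $\bH=\bH_\rho(A)^\circ$. For every $u\in A$ the pair $x,zu$ is part of a basis. The set $\rho(A)\cap\bH$ is dense in the irreducible variety $\bH$, and $\bR(\langle x,zu\rangle)$ takes finitely many values. Hence one value $\bR$ is taken on a set of elements $u$ whose images form a dense subset of $\bH$.

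By (a) we get $\rho(z)\bH\subseteq N_\bG(\bR)$. Thus $\rho(z)$ normalizes $\bR$, and $\bH\le N_\bG(\bR)^\circ=\bR$. Now (b) gives
\[
\bR(\langle x,y\rangle)\le\bR(A)\le\bR ,
\]
and the three groups coincide by maximality. So $\bR$ is normalized by $\rho(A)$ as well as by $\rho(z)$. Since $\rho(F_N)$ is dense, $\bR$ is normal in $\bG$. Therefore $\bR(\langle x,y\rangle)=\bR=N_\bG(\bR)^\circ=\bG$.
\end{proof}

\section{Redundancy}\label{sect:red}

\begin{conv}\label{conv:B}
Let $N$ and $\rho$ be as in Theorem~\ref{thm:A}, and let $x$ be a primitive element with loxodromic image $a$. We choose a free factor $B$ containing $x$ as follows.
\begin{itemize}
\item If $X$ has rank at least two, $B$ is the rank two factor given by Proposition~\ref{prop:irred}. By Proposition~\ref{prop:facts}(1), every $\R$-subgroup containing $\rho(B)$ is then reductive.
\item If $X$ has rank one, $B=\langle x\rangle$.
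\end{itemize}
In both cases $\bH_\rho(B)$ is reductive and $B$ has rank at most $N-2$. We extend a basis of $B$ to a basis of $F_N$ by adding elements $y,z,\dots$. In the rank one case we take $y$ from Proposition~\ref{prop:irred}. Finally, $A$ is the subgroup generated by all the basis elements other than $z$.
\end{conv}

\subsection{A common Cartan involution}

\begin{lem}\label{lem:cartan}
There is a point $o\in F_a$ such that $\theta_o$ preserves the Lie algebra of every reductive $\R$-subgroup of $\bG$ containing $\rho(B)$.
\end{lem}

\begin{proof}
For each such subgroup $\bQ$ choose an orbit $Y_\bQ$ as in Proposition~\ref{prop:facts}(2). It is convex and $\rho(B)$-invariant. We need a point of $F_a$ which lies in every $Y_\bQ$. In rank one, each $Y_\bQ$ contains the axis $F_a$, so any point of $F_a$ works.

In higher rank $\rho(B)$ fixes no point of $\partial X$. We claim that any two nonempty closed convex $\rho(B)$-invariant sets $Y,Y'$ intersect. Let $D(p)$ be the largest distance by which a generator of $B$ moves $p$. The convex function $D$ is proper, since otherwise it would be bounded on a ray whose endpoint is fixed by $\rho(B)$. Projection to an invariant closed convex set does not increase $D$. Apply this to the nonempty sublevel sets of $d(\cdot,Y')$ in $Y$. They all meet one compact set, so $d(Y,Y')$ is attained.

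Suppose that this distance is positive, and let $\gamma$ be the complete geodesic containing a shortest segment from $Y$ to $Y'$. For $b\in\rho(B)$, this segment and its $b$-translate are equal or are opposite sides of a flat rectangle~\cite[II.2.12]{BH}. The analytic function $d(\gamma(s),b\gamma(s))^2$ is thus constant on an interval, hence on $\R$. So $\rho(B)$ fixes $\gamma(\infty)$, a contradiction. This proves the claim.

Let $Y_0$ be the orbit chosen for $\bH_\rho(B)$. The real points of $\bH_\rho(B)$ act transitively on $Y_0$ and preserve each $Y_\bQ$. Since $Y_\bQ$ meets $Y_0$, it contains $Y_0$. Take $o\in Y_0\cap F_a$.
\end{proof}

\subsection{Twisting a generator}

The following proposition is the key step.

\begin{prop}\label{prop:key}
Let $\bH$ be a reductive $\R$-subgroup which contains $\rho(B)$ and satisfies $\fs(\bH)\ne0$, and let $c_0\in\bG(\R)$. Then there is $h\in\bH(\R)^\circ$ such that the Zariski closure $\bQ_h$ of $\langle\rho(B),c_0h\rangle$ is reductive and
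\[
\fs(\bH)\subseteq\fs(\bQ_h).
\]
\end{prop}

\begin{proof}
In higher rank every $\bQ_h$ is reductive. In rank one, the condition $\fs(\bH)\neq0$ implies that $\bH(\R)^\circ$ fixes no point of $\partial X$. So for $h$ outside a proper subvariety, $c_0h$ fixes neither endpoint of the axis of $a$. For such $h$ the group $\bQ_h$ is reductive by Proposition~\ref{prop:facts}(1).

{\bf Step 1: the choice of $h$.} The manifold $\bH(\R)^\circ$ is not covered by countably many proper subvarieties of $\bH^\circ$. By Proposition~\ref{prop:facts}(3) there is therefore a reductive subgroup $\bQ\le\bG$ such that
\[
E=\{h\in\bH(\R)^\circ:\ \bQ_h\text{ is conjugate to }\bQ\text{ in }\bG\}
\]
is dense in $\bH^\circ$. Consider the variety
\[
I=\{(h,f)\in\bH^\circ\times\bG:\ f\rho(B)f^{-1}\subseteq\bQ,\quad fc_0hf^{-1}\in\bQ\}.
\]
Its projection to $\bH^\circ$ contains $E$, so it is dominant. By generic smoothness, every point of some nonempty Zariski open subset of $\bH^\circ$ is the image of a smooth point of $I$ at which the projection is a submersion. Choose such a point $(h,f)\in I$ with $h\in E$.

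Replacing $\bQ$ by $f^{-1}\bQ f$, we may assume that $f=1$. Then $\bQ_h\le\bQ$, and the two groups have the same dimension. So the Lie algebra of $\bQ$ is $\fq_\C$, where $\fq$ is the Lie algebra of $\bQ_h(\R)$. Let $\fh$ be the Lie algebra of $\bH(\R)$, and put $c=c_0h$.

Let $\theta=\theta_o$ be given by Lemma~\ref{lem:cartan}. It preserves $\fh$, $\fq$ and $\fn$. In particular $\kappa$ is nondegenerate on $\fq$. Denote by $U\mapsto U^\perp$ the orthogonal projection of $\fg_\C$ onto $\fq_\C^\perp$. This projection is real, and it commutes with $\theta$, with $\Ad a$ and with $\Ad c$.

{\bf Step 2: differentiation.} Let $U\in\fh$. By the choice of $h$, the curve $h\exp(sU)$ lifts for small $s$ to a smooth curve $(h\exp(sU),f(s))$ in $I$ with $f(0)=1$. Both
\[
a^{-1}f(s)\,a\,f(s)^{-1}\qquad\text{and}\qquad c^{-1}f(s)\,c\exp(sU)f(s)^{-1}
\]
are curves in $\bQ$ through the identity. Differentiate them at $s=0$ and project to $\fq_\C^\perp$. For $n_U=f'(0)^\perp$ we obtain
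\begin{equation}\label{eq:diff}
\Ad(a^{-1})n_U=n_U,\qquad \Ad(c^{-1})n_U=n_U+U^\perp .
\end{equation}

{\bf Step 3: the Killing form.} Let $U,W\in\fh\cap\fn$. The first equation in \eqref{eq:diff} shows that $n_U\in\fz_\C$. Since also $n_U\in\fq_\C^\perp$, we get
\[
\kappa(n_U,W^\perp)=\kappa(n_U,W)=0,
\]
and likewise $\kappa(U^\perp,n_W)=0$. The second equation and the invariance of $\kappa$ now give
\[
\kappa(n_U,n_W)=\kappa(n_U+U^\perp,n_W+W^\perp)=\kappa(n_U,n_W)+\kappa(U^\perp,W^\perp).
\]
So $\kappa(U^\perp,W^\perp)=0$. Taking $W=\theta U$ yields $\kappa(U^\perp,\theta U^\perp)=0$. The form $-\kappa(\cdot,\theta\,\cdot)$ is positive definite on $\fg$, so $U^\perp=0$.

We have shown that $\fh\cap\fn\subseteq\fq$. By Lemma~\ref{lem:s}(1) we have $\fs(\bH)\subseteq\fq$. A noncompact simple algebra has no nonzero homomorphism to a compact or abelian one, so $\fs(\bH)\subseteq\fs(\bQ_h)$.
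\end{proof}

\subsection{The proof of Theorem~\ref{thm:B}}

\begin{thm}\label{thm:red}
With the notation of Convention~\ref{conv:B}, there is $\varphi\in\Aut(F_N)$ such that $\rho\varphi(B*\langle y\rangle)$ is dense.
\end{thm}

\begin{proof}
Let $Z\subseteq\bG^N$ be the Zariski closure of the $\Aut(F_N)$-orbit of $\rho$. It is $\Aut(F_N)$-invariant. Put $C=B*\langle y\rangle$. Let $\mathcal Z$ be the set of those $\sigma\in Z$ which take values in $\bG(\R)$, have dense image, agree with $\rho$ on $B$, and for which $\bH_\sigma(C)$ is reductive. Then $\rho\in\mathcal Z$. Choose $\sigma\in\mathcal Z$ so that $\fs_0=\fs(\bH_\sigma(C))$ has the largest possible dimension. Lemma~\ref{lem:s}(2), applied to $\bH_\rho(C)$, shows that $\fs_0\neq0$.

The group $\bH_\sigma(C)^\circ$ lies in no proper parabolic $\R$-subgroup. In higher rank this follows from the choice of $B$, and in rank one from $\fs_0\ne0$. Hence $\bH=\bH_\sigma(A)$ is reductive. Apply Proposition~\ref{prop:key} to $\bH$ and $c_0=\sigma(z)$. For the resulting element $h$ we have
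\begin{equation}\label{eq:chain}
\fs_0\subseteq\fs(\bH)\subseteq\fs(\bQ_h).
\end{equation}

Let $\sigma_h$ agree with $\sigma$ on $A$ and send $z$ to $\sigma(z)h$. For each $u\in A$ there is an automorphism which is the identity on $A$ and sends $z$ to $zu$. Since $\sigma(A)$ is dense in $\bH$, it follows that $\sigma_h\in Z$. The closure of the image of $\sigma_h$ contains $\bH$, hence $\sigma(z)$, so $\sigma_h$ has dense image. Precomposing $\sigma_h$ with the automorphism that exchanges $y$ and $z$ gives a member of $\mathcal Z$ for which the closure of the image of $C$ is $\bQ_h$. By maximality, both inclusions in \eqref{eq:chain} are equalities.

So $\fs_0$ is normalized by $\sigma_h(A)$ and by $\sigma_h(z)$, and is therefore an ideal of $\fg$. By Lemma~\ref{lem:s}(2) we have $\fs_0=\fg$, which means that $\sigma(C)$ is dense. By Lemma~\ref{lem:open} this is an open condition on $\sigma$. It holds at a point of $Z$, so it holds at a point of the orbit of $\rho$.
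\end{proof}

The passage from redundancy to density of the orbit is a standard argument with Nielsen moves; compare~\cite{Lub,GM,CDM}.

\begin{prop}\label{prop:dense}
Let $N\ge3$ and let $\rho:F_N\to\bG$ be redundant. Then the $\Aut(F_N)$-orbit of $\rho$ is dense in $\bG^N$.
\end{prop}

\begin{proof}
We first note that if $\Sigma\subseteq\bG$ lies in no proper closed normal subgroup, then $\langle\Sigma,h\rangle$ is dense for some $h$. Let $h_0$ generate a dense subgroup of a maximal torus. By Proposition~\ref{prop:facts}(4), every proper closed subgroup containing $h_0$ lies in one of finitely many proper closed subgroups $N_\bG(\bR)$. For each of these, the elements $f$ with $f^{-1}\Sigma f\subseteq N_\bG(\bR)$ form a proper subvariety. Take $h=fh_0f^{-1}$ with $f$ outside these subvarieties. In particular, the open set of pairs generating a dense subgroup is nonempty.

Let $Z$ be the closure of the orbit. If some of the coordinates of a point of $Z$ generate a dense subgroup, then the other coordinates can be changed arbitrarily without leaving $Z$. By hypothesis $Z$ contains a tuple $(a_1,\dots,a_N)$ with $\langle a_1,\dots,a_{N-1}\rangle$ dense. Hence it contains $(a_1,\dots,a_{N-1},h)$ for all $h$.

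Since $\bG$ has no nontrivial abelian quotient, the set $\{a_2,\dots,a_{N-1}\}$ lies in no proper closed normal subgroup. So $\langle a_2,\dots,a_{N-1},h\rangle$ is dense for all $h$ in a nonempty open set. It follows that $Z$ contains $(h',a_2,\dots,a_{N-1},h)$ for all $h'$ and $h$. For $(h',h)$ in a nonempty open set we may now change the middle coordinates arbitrarily. Thus $Z=\bG^N$.
\end{proof}

Theorem~\ref{thm:red} and Proposition~\ref{prop:dense} prove Theorem~\ref{thm:B}, except for its last assertion. That follows by applying the word map of $g$ to the orbit of $\rho$ and using Proposition~\ref{prop:facts}(5).

\section{Spectrally rigid orbits for symmetric spaces}\label{sect:rigid}

\subsection{Lengths of twisted elements}

Fix signs $\varepsilon_1,\dots,\varepsilon_k\in\{\pm1\}$, indexed cyclically, of which $p$ are positive and $q$ are negative. For $h,b_1,\dots,b_k\in G$ put
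\[
w_n=h^{\varepsilon_1n}b_1\,h^{\varepsilon_2n}b_2\cdots h^{\varepsilon_kn}b_k .
\]
A \emph{flag} is a point of the Furstenberg boundary of $G$. A loxodromic element $h$ has an attracting flag $\xi_{1}(h)$ and a repelling flag $\xi_{-1}(h)$. Our first lemma is standard; compare~\cite{Ben}.

\begin{lem}\label{lem:transverse}
Suppose that $h$ is loxodromic and that $b_i\,\xi_{\varepsilon_{i+1}}(h)$ is opposite to $\xi_{-\varepsilon_i}(h)$ for every $i$. Then
\[
\lim_{n\to\infty}\lambda(w_n)/n=(p+q\iota)\lambda(h).
\]
\end{lem}

\begin{proof}
There are proximal irreducible representations of $G$ whose highest weights form a basis of $\fa^*$. Fix one of them, with highest weight $\chi$. The logarithm of the spectral radius in it is $\chi\circ\lambda$. After division by its top eigenvalue, $h^{\varepsilon n}$ converges to a rank one projection. The image of this projection is determined by $\xi_\varepsilon(h)$ and its kernel by $\xi_{-\varepsilon}(h)$. By the hypothesis, $w_n$ divided by the product of these eigenvalues converges to a rank one operator with nonzero trace. So $\chi(\lambda(w_n))=n\sum_i\chi(\lambda(h^{\varepsilon_i}))+O(1)$.
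\end{proof}

We have no transversality for $\rho'$. The next lemma is a substitute.

\begin{lem}\label{lem:newton}
There is a finite set $\mathcal Q$ of quadratic forms on $\R^{\dim G}$, depending only on $X$ and $k$, with the following property. Let $h,b_1,\dots,b_k\in G$ be arbitrary, and let $\ell\in\R^{\dim G}$ list, in any order, the logarithms of the moduli of the eigenvalues of $\Ad h$. Then a subsequence of $|\lambda(w_n)|^2/n^2$ converges to $Q(\ell)$ for some $Q\in\mathcal Q$.
\end{lem}

\begin{proof}
Choose $D\geq1$ such that the $D$-th powers of the eigenvalues of $\Ad h$ generate a torsion-free group, and let $n$ run over the positive multiples of $D$. Consider the functions $E(n)=\sum_\zeta P_\zeta(n)\zeta^n$, where the $P_\zeta$ are polynomials and the $\zeta$ are monomials in these eigenvalues and their inverses, with distinct $D$-th powers. Such functions form an integral domain. For $E\neq0$ put
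\[
\gamma(E)=\max\{\log|\zeta|:P_\zeta\ne0\}=\limsup_{n\to\infty}\tfrac1n\log|E(n)| .
\]
The equality follows by locating the poles of the generating function of $E$. The first expression shows that $\gamma(EE')=\gamma(E)+\gamma(E')$.

Let $E_{j,m}(n)$ be the trace of $\Ad w_n$ on $\bigwedge^m\fg_j$. This is a function of the above kind, with monomials of degree at most $km$. Pass to a subsequence which realizes the upper limit for the product of all the nonzero $E_{j,m}$. By additivity of $\gamma$, it realizes the upper limit for each of them. Pass to a further subsequence along which the logarithms of the moduli of the eigenvalues of $\Ad w_n$ on $\fg_j$, divided by $n$, converge to numbers $r_{j,1}\ge r_{j,2}\ge\cdots$.

If $r_{j,m}>r_{j,m+1}$, or if $m\in\{0,\dim\fg_j\}$, then one term dominates the elementary symmetric function $E_{j,m}$. In that case $\gamma(E_{j,m})=r_{j,1}+\dots+r_{j,m}$. Hence every $r_{j,i}$ has the form
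\[
\big(\gamma(E_{j,m'})-\gamma(E_{j,m})\big)/(m'-m).
\]
So it is the value at $\ell$ of one of finitely many linear forms, which depend only on $k$ and $\dim G$. The lemma now follows from \eqref{eq:length}.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:A}}

In view of Theorem~\ref{thm:B}, it suffices to prove the following statement.

\begin{thm}\label{thm:rigid}
Let $N\ge3$ and $\dim G'\le\dim G$. Let $\rho:F_N\to G$ be redundant and let $\rho':F_N\to G'$ be arbitrary. If $\|\cdot\|_\rho$ and $\|\cdot\|_{\rho'}$ agree on $\Aut(F_N)g$ for some $g\ne1$, then there is an $F_N$-equivariant isometry $X\to X'$.
\end{thm}

\begin{proof}
Write a basis of $F_N$ as $x_1,\dots,x_{N-1},t$. Changing $g$ within its orbit, we may assume that
\begin{equation}\label{eq:word}
g=t^{\varepsilon_1}a_1\,t^{\varepsilon_2}a_2\cdots t^{\varepsilon_k}a_k,\qquad k\ge1,
\end{equation}
where the $a_i$ are words in $x_1,\dots,x_{N-1}$ and $a_i\neq1$ whenever $\varepsilon_i\ne\varepsilon_{i+1}$. The value of this word on any ordered basis lies in $\Aut(F_N)g$.

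Fix a flag $\xi_0$. Call a point of $\bG^N$ \emph{good} if its first $N-1$ coordinates generate a dense subgroup, and if the value of each nontrivial word $a_i$ lies in the big Bruhat cell, that is, moves $\xi_0$ to an opposite flag. Good points form a nonempty Zariski open set, by Lemma~\ref{lem:open} and Proposition~\ref{prop:facts}(5). Call an ordered basis of $F_N$ good if its image under $\rho$ is good.

{\bf Claim.} Let $x_1,\dots,x_{N-1},t$ be a good basis and put $A=\langle x_1,\dots,x_{N-1}\rangle$. Then there is an $\R$-isomorphism $\alpha:\bG\to\bG'$ with $\rho'=\alpha\rho$ on $A$.

For $u\in A$ let $g_n(u)\in\Aut(F_N)g$ be obtained from \eqref{eq:word} by substituting $tu^n$ for $t$. It is conjugate to $u^{\varepsilon_1n}b_1\cdots u^{\varepsilon_kn}b_k$, where
\[
b_i=a_it,\qquad a_i,\qquad t^{-1}a_it,\qquad t^{-1}a_i
\]
for $(\varepsilon_i,\varepsilon_{i+1})=(+,+),\ (+,-),\ (-,+),\ (-,-)$ respectively.

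Suppose that $\rho(u)$ is loxodromic. Each hypothesis of Lemma~\ref{lem:transverse}, for the elements $\rho(b_i)$ and $h=f\rho(u)f^{-1}$, is a Zariski open condition on $f\in\bG$. Each is also nonempty. If $\varepsilon_i=\varepsilon_{i+1}$, this is because the pairs of opposite flags form a single dense orbit. If $\varepsilon_i\neq\varepsilon_{i+1}$, it is because $\rho(b_i)$ is conjugate to $\rho(a_i)$ and so moves some flag to an opposite one. As $\rho(A)$ is dense, some conjugate $\hat u$ of $u$ in $A$ satisfies all the conditions. Thus
\begin{equation}\label{eq:limit}
\lim_{n\to\infty}\tfrac1n\lambda\big(\rho(g_n(\hat u))\big)=(p+q\iota)\lambda(\rho(u)).
\end{equation}
The elements $g_n(\hat u)$ have the same lengths for $\rho$ and $\rho'$. So Lemma~\ref{lem:newton}, applied in $G'$, gives
\begin{equation}\label{eq:quad}
\prod_{Q\in\mathcal Q}\Big(\big|(p+q\iota)\lambda(\rho(u))\big|^2-Q(\ell(u))\Big)=0,
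\end{equation}
where $\ell(u)$ lists the logarithms of the moduli of the eigenvalues of $\Ad\rho'(u)$.

Let $\bJ\le\bG\times\bG'$ be the Zariski closure of $(\rho,\rho')(A)$, with projections $\pi$ and $\pi'$. Then $\pi(\bJ^\circ)=\bG$. The derived group of $\bJ^\circ$ has unipotent radical, and we let $\bL$ be its quotient by this radical. Let $\Gamma$ be the commutator subgroup of the preimage of $\bJ^\circ$ in $A$. It has dense image in the semisimple group $\bL$.

Both $\pi$ and the semisimplification of $\Ad\circ\pi'$ descend to $\bL$. So there are linear maps $\pi_*:\fa_\bL\to\fa$ and $\ell_*:\fa_\bL\to\R^{\dim G'}$ on the Cartan subspace of $\bL$ which send the Jordan projection of each $u\in\Gamma$ to $\lambda(\rho(u))$ and $\ell(u)$. If $u$ is loxodromic in $\bL$, then $\rho(u)$ is loxodromic. By \eqref{eq:quad} and Proposition~\ref{prop:benoist}, there is one form $Q\in\mathcal Q$ with
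\[
|(p+q\iota)\pi_*v|^2=Q(\ell_*v)\qquad\text{for all }v\in\fa_\bL .
\]

Suppose that $\pi'$ has nontrivial kernel on $\bJ^\circ$. Then $\pi$ identifies this kernel with a normal $\R$-subgroup of $\bG$, that is, with a product of noncompact simple factors. It therefore embeds in $\bL$ as a normal subgroup. Its Cartan subspace contains a vector $v\neq0$ with $\iota\pi_*v=\pi_*v$. For this vector $\ell_*v=0$, whereas $(p+q\iota)\pi_*v=k\,\pi_*v\ne0$. This is a contradiction.

Hence $\pi'$ is injective on $\bJ^\circ$, and $\dim\bG\le\dim\bJ^\circ\le\dim\bG'\le\dim\bG$. Since $\bG$ and $\bG'$ are adjoint, $\bJ^\circ$ is the graph of an $\R$-isomorphism $\alpha$. Such a graph is its own normalizer, so $\bJ=\bJ^\circ$. The Claim is proved.

By Proposition~\ref{prop:dense} we can choose a basis such that both $x_1,\dots,x_{N-1},t$ and $t,x_2,\dots,x_{N-1},x_1$ are good. Use the Claim for the first of these to identify $\bG'$ with $\bG$, so that $\rho'=\rho$ on $A$. For all $u\in A$ with $\rho(u)$ in some nonempty Zariski open set, the basis $tu,x_2,\dots,x_{N-1},x_1$ is good. By the Claim, $\rho'(tu)$ is then the image of $\rho(tu)$ under an automorphism of $\bG$, so the two elements have the same adjoint trace. By density,
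\[
\tr\Ad(\rho'(t)h)=\tr\Ad(\rho(t)h)\qquad\text{for all }h\in\bG .
\]
The operators $\Ad h$ span $\bigoplus_j\End(\fg_j)$, on which the trace form is nondegenerate. Therefore $\rho'(t)=\rho(t)$, and $\rho'=\rho$ on $F_N$.

Now $X$ and $X'$ are the same homogeneous space of $G$, and their metrics differ by a constant on each irreducible factor. Let $|\cdot|$ and $|\cdot|'$ be the two norms on $\fa$. By \eqref{eq:limit} and Proposition~\ref{prop:benoist} we have $|(p+q\iota)v|=|(p+q\iota)v|'$ for all $v\in\fa$. Taking a nonzero $\iota$-invariant $v$ in each factor shows that the metrics agree.
\end{proof}

\begin{cor}\label{cor:rankone}
Let $N\ge3$ and $1\neq g\in F_N$. Two discrete faithful Zariski dense representations of $F_N$ in the identity components of the isometry groups of rank one symmetric spaces are equivariantly isometric if their lengths agree on $\Aut(F_N)g$.
\end{cor}

\begin{proof}
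By Theorem~\ref{thm:A} we only need a primitive element with loxodromic image. Let $a,b$ be the images of two basis elements. If $b$ is not loxodromic, it is parabolic, with a fixed point $\xi$. A discrete group fixing $\xi$ is virtually nilpotent, so $a\xi\ne\xi$. As $n\to\infty$, the maps $ab^n$ converge to $a\xi$ uniformly on compact sets not containing $\xi$. So $ab^n$ is loxodromic for large $n$, and it is the image of a primitive element.
\end{proof}

\begin{rem}\label{rem:two}
Theorem~\ref{thm:A} fails for $N=2$. Let $\tau\in\Aut(F_2)$ invert both generators. Since $\tau$ is central in $\operatorname{Out}(F_2)$, it sends each primitive element to a conjugate of its inverse. So $\rho$ and $\rho\tau$ always have the same lengths on primitive elements.

Let $G=\mathrm{SL}(3,\R)$, and let $a,b$ be the images of the generators. An equivariant isometry would make $\rho\tau$ conjugate to $\rho$ or to its contragredient. This would force $\tr a=\tr a^{-1}$ or $\tr[a,b]=\tr[b,a]$, and neither equality holds for generic $a,b$.
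\end{rem}

\section{The closure of Outer space}\label{sect:trees}

Let $N\ge3$, fix a basis $x_1,\dots,x_{N-1},t$, and put $A=\langle x_1,\dots,x_{N-1}\rangle$. Given $m\ge1$, choose a cyclically reduced word $u\in A$ which is not a proper power and contains every reduced two-letter word of $A$ at least $m+2$ times. This is possible because $A$ has rank at least two.

The next lemma is a version of Whitehead's cut vertex argument which tolerates $m$ exceptional turns.

\begin{lem}\label{lem:block}
Suppose that the reduced cyclic word of $w\in F_N$ contains $t^{-1}u^kt$ for some $k\neq0$. Then the cyclic length of $w$ in every basis of $F_N$ is greater than $m$.
\end{lem}

\begin{proof}
Suppose that $w$ has cyclic length at most $m$ in some basis. Let $\Gamma_0$ be the subdivided rose whose petals are labeled by the reduced words of the members of that basis. By Stallings~\cite{St} there is a sequence of folds $\Gamma_0\to\Gamma_1\to\dots\to\Gamma_r$ ending in the standard rose. Each fold is a homotopy equivalence. So it identifies two edges $e_1,e_2$ with the same origin and label and with distinct terminal vertices $y_1,y_2$.

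Let $\gamma_i$ be the reduced circuit in $\Gamma_i$ representing $w$. A \emph{turn} is a pair of distinct oriented edges with the same origin, and it is \emph{illegal} if their labels agree. The circuit $\gamma_0$ makes at most $m$ illegal turns.

To obtain $\gamma_i$, we delete from $\gamma_{i-1}$ all subpaths $e_1^{-1}e_2$ and $e_2^{-1}e_1$ and then fold. Since $y_1\neq y_2$ and $\gamma_{i-1}$ is reduced, no two of these subpaths are adjacent and no further cancellation occurs. Each deletion removes an illegal turn and creates one new turn. It follows that every $\gamma_i$ makes at most $m$ illegal turns, and that:
\begin{itemize}
\item[$(*)$] a turn which $\gamma_i$ makes more than $m$ times is the image of a turn of $\Gamma_{i-1}$.
\end{itemize}

Call a subgraph of $\Gamma_i$ an \emph{$A$-rose} if it has one vertex and $N-1$ edges, labeled $x_1,\dots,x_{N-1}$. If $\Gamma_i$ contains an $A$-rose, then $\gamma_i$ reads a cyclic permutation of $u^{\pm1}$ inside it. Indeed, collapsing a maximal tree gives a basis $x_1,\dots,x_{N-1},t'$, and necessarily $t\in A\,t'^{\pm1}A$. In this basis the cyclic word of $w$ contains the reduced form of an $A$-conjugate of $u^k$. Consecutive letters of that subword are consecutive edges of $\gamma_i$, because a reduced closed path in a tree is trivial. In particular, $\gamma_i$ makes every turn of the $A$-rose more than $m$ times.

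We show by downward induction that each $\Gamma_i$ contains an $A$-rose. This is clear for $i=r$. Let $\Delta\subseteq\Gamma_i$ be an $A$-rose. If its vertex has a single preimage in $\Gamma_{i-1}$, then its edges lift to loops at that preimage.

Otherwise the preimages are $y_1$ and $y_2$. Let $e$ be the image of $e_1$ and $e_2$. For each oriented edge of $\Delta$ other than $e^{-1}$, all lifts have the same origin. By $(*)$ this origin is the same for all such edges, say $y_1$. So every edge of $\Delta$ lifts to a loop at $y_1$. If $e$ belongs to $\Delta$, the required lift is $e_1$. This completes the induction.

An $A$-rose in $\Gamma_0$ consists of entire petals. So $\gamma_0$ traverses at least $|u|>m$ petals, which contradicts the choice of the basis.
\end{proof}

The trees in the following proof are of the kind used in Tao's example in rank two \cite[Example~6.2]{CFKM} and by Horbez~\cite{Hor}, who calls them pulls.

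\begin{proof}[Proof of Theorem~\ref{thm:C}]
Choose $m$ so that each of the orbits in $S$ contains a word of length at most $m$, and choose $u$ as above. By Lemma~\ref{lem:block}, no element of $S$ has a cyclic word containing $t^{-1}u^kt$ with $k\ne0$.

Let $T_0$ be the Bass--Serre tree of the HNN extension $F_N=A*_{\{1\}}$ with stable letter $t$, with edges of length one. Let $v$ be the vertex fixed by $A$, and let $e$ be the edge from $v$ to $tv$. For $0<s<1$, form $T_s$ by equivariantly identifying the initial segments of length $s$ of all the edges $u^ke$, $k\in\mathbb Z$.

The quotient graph of groups is a circle with vertex groups $A$ and $\langle u\rangle$. One edge has group $\langle u\rangle$ and length $s$, and the other has trivial group and length $1-s$. Since $\langle u\rangle$ is a maximal cyclic subgroup, it is malnormal, and a nontrivial element fixes at most one edge of $T_s$. So $T_s$ is minimal and very small, and $T_s\in\cvnbar$ by~\cite{CL}.

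The folding map $T_0\to T_s$ is isometric on every line which makes no translate of a turn $\{e,u^ke\}$. The axis of an element makes such a turn exactly when its cyclic word contains $t^{-1}u^{\pm k}t$. Elliptic elements remain elliptic. Hence $\|w\|_{T_s}=\|w\|_{T_0}$ for all $w\in S$. On the other hand $\|t\|_{T_s}=1$ and $\|t^{-1}utu\|_{T_s}=2-2s$, so the trees $T_s$ are pairwise non-homothetic.
\end{proof}

\section{Open problems}\label{sect:op}

The loxodromic primitive element is used only in the proof of redundancy. By Theorem~\ref{thm:rigid} and~\cite{CDM}, it is not needed when $N$ is large in terms of $G$.

\begin{prob}
Does Theorem~\ref{thm:A} hold for every $N\ge3$ and every Zariski dense $\rho$?
\end{prob}

For $N=3$ and $X$ of higher rank, the missing step is Lemma~\ref{lem:cartan} with $B$ cyclic. Two totally geodesic subspaces invariant under a loxodromic element can meet its flat in disjoint parallel subspaces.

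Section~\ref{sect:rigid} relies on Dehn twists, which a normal subgroup of $\Aut(F_N)$ need not contain.

\begin{prob}
Can $\Aut(F_N)$ be replaced in Theorem~\ref{thm:A} by any subgroup whose image in $\operatorname{Out}(F_N)$ is a nontrivial normal subgroup, as in~\cite{CFKM}?
\end{prob}

\begin{thebibliography}{99}

\bibitem{Ben} Y.~Benoist, \emph{Propri\'et\'es asymptotiques des groupes lin\'eaires}, Geom. Funct. Anal. \textbf{7} (1997), 1--47.

\bibitem{Bor} A.~Borel, \emph{On free subgroups of semi-simple groups}, Enseign. Math. \textbf{29} (1983), 151--164.

\bibitem{BT} A.~Borel and J.~Tits, \emph{\'El\'ements unipotents et sous-groupes paraboliques de groupes r\'eductifs. I}, Invent. Math. \textbf{12} (1971), 95--104.

\bibitem{BCL} M.~Bridgeman, R.~Canary and F.~Labourie, \emph{Simple length rigidity for Hitchin representations}, Adv. Math. \textbf{360} (2020).

\bibitem{BH} M.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

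\bibitem{CDM} S.~Cantat, C.~Dupont and F.~Martin-Baillon, \emph{Rigidity of the dynamics of $\Aut(F_n)$ on representations into a compact group}, arXiv:2603.09456.

\bibitem{CFKM} M.~Carette, S.~Francaviglia, I.~Kapovich and A.~Martino, \emph{Spectral rigidity of automorphic orbits in free groups}, Algebr. Geom. Topol. \textbf{12} (2012), 1457--1486; with corrigendum, arXiv:1106.0688.

\bibitem{CL} M.~Cohen and M.~Lustig, \emph{Very small group actions on $\R$-trees and Dehn twist automorphisms}, Topology \textbf{34} (1995), 575--617.

\bibitem{CoV} T.~Cohen and I.~Vigdorovich, \emph{On the maximal size of irredundant generating sets in Lie groups and algebraic groups}, arXiv:2603.09640.

\bibitem{CM} M.~Culler and J.~Morgan, \emph{Group actions on $\R$-trees}, Proc. London Math. Soc. \textbf{55} (1987), 571--604.

\bibitem{DK} F.~Dal'Bo and I.~Kim, \emph{Marked length rigidity for symmetric spaces}, Comment. Math. Helv. \textbf{77} (2002), 399--407.

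\bibitem{GM} T.~Gelander and Y.~Minsky, \emph{The dynamics of $\Aut(F_n)$ on redundant representations}, Groups Geom. Dyn. \textbf{7} (2013), 557--576.

\bibitem{Hor} C.~Horbez, \emph{Spectral rigidity for primitive elements of $F_N$}, arXiv:1405.4624.

\bibitem{Lub} A.~Lubotzky, \emph{Dynamics of $\Aut(F_N)$ actions on group presentations and representations}, in: Geometry, rigidity, and group actions, Univ. Chicago Press, 2011, 609--643.

\bibitem{Mos} G.~D.~Mostow, \emph{Self-adjoint groups}, Ann. of Math. \textbf{62} (1955), 44--55.

\bibitem{Cpt} \emph{Nielsen orbits and invariant measures in compact Lie groups}, preprint, arXiv:2612.18938.

\bibitem{Ric} R.~W.~Richardson, \emph{A rigidity theorem for subalgebras of Lie and associative algebras}, Illinois J. Math. \textbf{11} (1967), 92--110.

\bibitem{St} J.~Stallings, \emph{Topology of finite graphs}, Invent. Math. \textbf{71} (1983), 551--565.

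\end{thebibliography}

\end{document}
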